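\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\norm[1]{\left\| #1 \right\|}
\newcommand\inner[2]{\langle{#1},{#2}\rangle}
\newcommand\eps{\varepsilon}
\newcommand\uncut{{\sf uncut}}
\newcommand\sdp{{\sf sdp}}
\newcommand\cost{{\sf cost}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Sharp Rounding for Max-Cut on Small-Set Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $(\eps,\gamma)$ small-set expander has a cut that misses at most a $\delta$ fraction of the edges. Braverman and Minzer showed how to find a cut that misses $O\big(\frac{\delta}{\eps\gamma^6}\big)$ of the edges. We prove the following.
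\begin{enumerate}
\item A cut that misses $O\big(\delta\sqrt{\log(1/\eps)}/\gamma\big)$ of the edges can be found in polynomial time, for every $\eps$.
\item For constant $\eps$ there is a threshold at $\delta\approx\eps\gamma^2$. Below it the error drops to $O(\delta/\sqrt{\gamma})$. Above it the error is $O\big(\min\big\{\sqrt\delta,\frac{\delta}{\gamma}\sqrt{\log(2+\delta/(\eps\gamma^2))}\big\}\big)$.
\item For small $\gamma$ and $\delta$, these bounds are matched up to absolute constants by integrality gaps for the semi-definite program with triangle inequalities. Below the threshold, the Unique-Games Conjecture rules out any better algorithm. Above it, the Small-Set Expansion Hypothesis rules out any better algorithm that, like ours, returns a small non-expanding set whenever it fails.
\end{enumerate}
\end{abstract}

\section{Introduction}

Many optimization problems become easier on expander graphs, and it is natural to ask how much of the gain remains when only small sets are required to expand. This paper answers the question quantitatively for Max-Cut.

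Our graphs are weighted, need not be regular, and may have loops. We view a graph $G=(V,E)$ as a symmetric probability distribution $w$ on $V\times V$. We write $(u,v)\sim E$ for a sample from $w$, and $\mu$ for the marginal of $w$ on $V$.

\begin{definition}
The boundary of $S\subseteq V$ is $\partial S=\Pr_{(u,v)\sim E}[u\in S,\ v\notin S]$. We call $S$ a \emph{witness} if $\mu(S)\leq\eps$ and $\partial S<\gamma\mu(S)$. A graph with no witness is an $(\eps,\gamma)$ \emph{small-set expander}.
\end{definition}

\begin{definition}
The error of a cut $f\colon V\to\{-1,1\}$ is $\uncut(f)=\Pr_{(u,v)\sim E}[f(u)=f(v)]$. The smallest error of a cut in $G$ is denoted by $\uncut(G)$.
\end{definition}

If $\uncut(G)\leq\delta$, the Goemans--Williamson algorithm~\cite{GW} finds a cut of error $O(\sqrt\delta)$, and Agarwal, Charikar, Makarychev and Makarychev~\cite{ACMM} achieve $O(\delta\sqrt{\log n})$, where $n=|V|$. Braverman and Minzer~\cite{BM} proved that on regular $(\eps,\gamma)$ small-set expanders one can efficiently achieve $O(\delta/(\eps\gamma^6))$.

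A better bound follows from work on graphs with few small Laplacian eigenvalues. Guruswami and Sinop~\cite{GS11} achieve error $O(\delta/\lambda_k)$ in time $n^{O(k)}$, where $\lambda_k$ is the $k$th smallest eigenvalue of the normalized Laplacian (see also~\cite{BRS,GS12}). The higher order Cheeger inequalities~\cite{LOT,LRTV} give $\lambda_k=\Omega(\gamma^2/\log(1/\eps))$ for some $k=O(1/\eps)$. The result is error $O(\delta\log(1/\eps)/\gamma^2)$, in time exponential in $1/\eps$. Spectral algorithms~\cite{KLLOT} avoid this running time but lose a factor of $k$. For the related problem of conductance, $1/(\eps\gamma)$ is known to be the right loss for the spectral method~\cite{KLL}. Finally, for $\eps=1/2$, Makarychev and Makarychev~\cite{MM} achieve $O(\delta/\gamma)$ when $\delta$ is small compared to the spectral gap.

\subsection{Our Results}
Throughout, $0<\eps\leq1/2$ and $0<\gamma,\delta\leq1$. All hidden constants are absolute. Algorithms are randomized, receive $\eps,\gamma,\delta$ as part of the input, and succeed with probability at least $2/3$.

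\subsubsection{A Polynomial Time Algorithm}
Our first theorem replaces the ratio $\log(1/\eps)/\gamma^2$ by its square root, and removes the exponential dependence of the running time on $1/\eps$.

\begin{thm}\label{thm:main}
There are an absolute constant $C>0$ and a polynomial time algorithm with the following behaviour.

\noindent{\bf Input:} an $(\eps,\gamma)$ small-set expander $G$ with $\uncut(G)\leq\delta$.

\noindent{\bf Output:} a cut of error at most $C\frac{\sqrt{\ln(1/\eps)}}{\gamma}\,\delta$.
\end{thm}

Every regular graph without loops is a $(1/n,1)$ small-set expander, so the theorem interpolates all the way to the $O(\sqrt{\log n})$ approximation of~\cite{ACMM}.

\subsubsection{The Dependence on All Three Parameters}
Theorem~\ref{thm:main} is a consequence of a finer statement. Define
\[
\Lambda=\frac{\delta}{\eps\gamma^2},\qquad
U_1=\min\Big\{\sqrt\delta,\ \frac{\delta}{\sqrt\gamma}\Big\},\qquad
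U_2=\min\Big\{\sqrt\delta,\ \frac{\delta}{\gamma}\sqrt{\ln(2+\Lambda)}\Big\}.
\]
We say that an algorithm is \emph{certifying with error $U$} if on every graph with $\uncut(G)\leq\delta$, expanding or not, it outputs either a cut of error at most $U$ or a witness. On a small-set expander the output is necessarily a cut.

\begin{thm}\label{thm:fine}
There is an absolute constant $c>0$ for which the following holds. Let $U=U_1$ if $\Lambda\leq c$, and $U=U_2$ otherwise.
\begin{enumerate}
\item There is a polynomial time certifying algorithm with error $O\big(U+\delta\sqrt{\ln(1/\eps)}\big)$.
\item There is a certifying algorithm with error $O(U)$ whose running time is $2^{O(1/\eps)}$ times a polynomial in the input size.
\end{enumerate}
\end{thm}

The theorem gives an improvement already for ordinary expanders: if $\eps=1/2$ and $\delta\ll\gamma^2$, the ratio is $O(1/\sqrt\gamma)$ rather than $O(1/\gamma)$.

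\subsubsection{Lower Bounds}
As $\delta$ passes $\eps\gamma^2$, the ratio in Theorem~\ref{thm:fine} jumps from $1/\sqrt\gamma$ to $1/\gamma$. The next two theorems match the bounds on both sides of the jump. We write UGC for the Unique-Games Conjecture~\cite{Khot} and SSEH for the Small-Set Expansion Hypothesis~\cite{RS}.\footnote{A proof of the UGC has been announced in~\cite{OpenAI}. We keep it as an explicit assumption.}

\begin{thm}\label{thm:hard}
There are absolute constants $c,C>0$ for which the following holds. Fix $\eps\leq1/2$ and $\gamma,\delta\leq c$, and assume ${\sf NP}\not\subseteq{\sf BPP}$.
\begin{enumerate}
\item Under the UGC, no polynomial time algorithm finds a cut of error at most $cU_1$ in every $(\eps,\gamma)$ small-set expander with $\uncut(G)\leq\delta$.
\item Under the SSEH, if $\Lambda\geq C$ then there is no polynomial time certifying algorithm with error $cU_2$.
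\end{enumerate}
\end{thm}

Let $\sdp(G)\leq\uncut(G)$ be the value of the Goemans--Williamson program with triangle inequalities (Section~\ref{sec:sdp}). The algorithm of Theorem~\ref{thm:main} only needs $\sdp(G)\leq\delta$.

\begin{thm}\label{thm:gap}
There are absolute constants $c,C>0$ such that for all $\eps\leq1/2$ and $\gamma,\delta\leq c$, some $(\eps,\gamma)$ small-set expander has $\sdp(G)\leq\delta$ and $\uncut(G)\geq cU_1$. If $\Lambda\geq C$, the same holds with $U_2$ in place of $U_1$.
\end{thm}

At $\delta=C\gamma^2/\ln(1/\eps)$ we have $\Lambda\geq C\eps^{-1/2}$ and $U_2=\Theta(\delta\sqrt{\ln(1/\eps)}/\gamma)$. So for small $\gamma$, the ratio in Theorem~\ref{thm:main} is the exact order of the worst integrality gap on $(\eps,\gamma)$ small-set expanders, and under the SSEH it is optimal among certifying algorithms.

The lower bounds use weighted graphs, and they do not cover $\gamma$ close to $1$. Also, for $\eps\gamma^2\lesssim\delta\ll\gamma$ we do not know whether an algorithm that is not certifying can beat $U_2$.

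\subsection{Our Technique}
\subsubsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:fine}}
We cover most of the vectors of an SDP solution by a few small balls, and then round. Oveis Gharan and Trevisan~\cite{OT}, following Arora, Ge and Sinop~\cite{AGS}, used this plan for Sparsest Cut, and theirs is the work closest to ours. Our algorithm has three steps.
\begin{enumerate}
\item {\bf Clustering:} We find $O(1/\eps)$ centers such that only a measure $\theta=O(U^2/\delta)$ of the vertices are outliers, meaning that they are far from every center. For this we apply expansion to random exponential functions of the vectors. The threshold comes from the point at which the outliers themselves form a small set, since expansion can then be applied to them a second time.
\item {\bf Partial cuts:} We round the vertices near the centers at a loss of $O(\sqrt{\log(1/\eps)})$. For $k$ balls, the corresponding step of~\cite{OT} needs squared diameter $O(1/\sqrt{\log k})$, which would leave too many outliers. We show that constant diameter suffices, by running the chaining argument of Arora, Rao and Vazirani~\cite{ARV} on the vertices while projecting only their centers. In time $2^{O(1/\eps)}$ the loss becomes a constant.
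\item {\bf Rounding:} We repeat the second step on the vertices that are still unassigned, as in~\cite{ACMM}. The outliers are cut by a random hyperplane, which costs $\sqrt{\delta\theta}=O(U)$.
\end{enumerate}

\subsubsection{Proof of Theorems~\ref{thm:hard} and~\ref{thm:gap}}
The hard instances also have their difficult part on a set of measure about $U^2/\delta$. Below the threshold, this part is an arbitrary hard Max-Cut instance, tied to two heavy vertices so that it expands. Above the threshold, it is a graph that expands like Gaussian space. Raghavendra, Steurer and Tulsiani~\cite{RST} remark, without a formal statement, that their techniques give hardness for Max-Cut on such graphs. We derive the version that we need from one of their theorems, used as a black box. The integrality gap uses the quotient of the hypercube by cyclic shifts, as in~\cite{DKSV}, and tensor powers, as in~\cite{KV}.

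\section{The Algorithms: Proof of Theorems~\ref{thm:main} and~\ref{thm:fine}}
Throughout this section $r=10^{-3}$. For a function $h$ on $V$, $\E h$ is its mean under $\mu$. As is customary, we treat semi-definite programs as solved exactly and Gaussians as sampled exactly.

\subsection{The Semi-definite Program}\label{sec:sdp}
Let $V'=V\cup(-V)$ consist of the vertices and their formal negations. A \emph{configuration} is a family of unit vectors $(x_a)_{a\in V'}$ with $x_{-a}=-x_a$, such that $d(a,b)=\norm{x_a-x_b}^2$ obeys the triangle inequality on $V'$. The last condition is equivalent to
\begin{equation}\label{eq:tri}
1+\inner{x_a}{x_b}+\inner{x_b}{x_c}+\inner{x_a}{x_c}\geq0\qquad\forall a,b,c\in V'.
\end{equation}
The value of a configuration is $\frac14\E_{(u,v)\sim E}d(u,-v)$, and $\sdp(G)$ is the smallest value. A \emph{solution} is a configuration of value at most $\delta$. A cut of error at most $\delta$ is a one-dimensional solution, so some solution can be found in polynomial time.

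Given a solution and a nonempty set of centers $Z\subseteq V$, define
\[
p(u,v)=\min\{\norm{x_u-x_v},\norm{x_u+x_v}\},\qquad \ell(v)=\min_{z\in Z}p(v,z).
\]
Both $p$ and $p^2$ obey the triangle inequality. Hence
\begin{equation}\label{eq:lip}
|\ell(u)-\ell(v)|\leq p(u,v),\qquad|\ell(u)^2-\ell(v)^2|\leq p(u,v)^2,\qquad\text{and also}\quad\E_{(u,v)\sim E}p(u,v)^2\leq4\delta.
\end{equation}

\subsection{Clustering the Solution}
Expansion enters only through the following claim. Its second item is a standard Nash-type inequality (compare~\cite{GMT}).

\begin{claim}\label{claim:nash}
Let $h\colon V\to[0,\infty)$, and suppose that no level set $\{h>s\}$ is a witness.
\begin{enumerate}
\item If $\mu(h>0)\leq\eps$, then $\E h\leq\frac1{2\gamma}\E_{(u,v)\sim E}|h(u)-h(v)|$.
\item In all cases, $\E h^2\leq Q(h):=\frac1{\gamma^2}\E_{(u,v)\sim E}(h(u)-h(v))^2+\frac2\eps(\E h)^2$.
\end{enumerate}
\end{claim}
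\begin{proof}
The first item holds because $\E|h(u)-h(v)|=2\int_0^\infty\partial\{h>s\}\,ds\geq2\gamma\E h$.

For the second, let $a=\E h/\eps$ and $f=\max(h-a,0)$. By Markov's inequality $\mu(f>0)\leq\eps$. Applying the first item to $f^2$ and then Cauchy--Schwarz,
\[
2\gamma\E f^2\leq\E|f(u)^2-f(v)^2|\leq2\sqrt{\E(f(u)-f(v))^2}\sqrt{\E f^2}.
\]
So $\E f^2\leq\gamma^{-2}\E(h(u)-h(v))^2$. The claim follows since $h^2\leq f^2+2ah$ pointwise.
\end{proof}

\begin{lemma}\label{lem:cluster}
Given a solution, one can find in expected polynomial time either a witness, or a nonempty set $Z\subseteq V$ with $|Z|\leq8/\eps$ such that
\[
\mu(\ell\geq4r)=O\Big(\frac{\delta}{\gamma^2}\ln(2+\Lambda)\Big).
\]
If $\Lambda$ is at most a sufficiently small absolute constant, the bound improves to $O(\delta/\gamma)$.
\end{lemma}
\begin{proof}
Call $v$ \emph{heavy} if $\mu(\{u:p(u,v)\leq r\})\geq\eps/8$. Let $Z$ be a maximal set of heavy vertices whose pairwise $p$-distances exceed $2r$. If no vertex is heavy, let $Z$ be any single vertex. The balls of radius $r$ around the centers are disjoint, so $|Z|\leq8/\eps$. By maximality, no vertex with $\ell(v)>2r$ is heavy.

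Let $r_i=(2+2^{-i})r$, $\theta_i=\mu(\ell\geq r_i)$ and $B=64\delta/(r\gamma)^2$. We will show that for each $i\geq0$, either we can find a witness or
\begin{equation}\label{eq:rec}
\theta_i\leq B\big(4^i+\ln(1+16\theta_{i+1}/\eps)\big).
\end{equation}

\paragraph{The test functions.} Suppose that~\eqref{eq:rec} fails. Let $\psi(v)$ be $0$ if $\ell(v)\leq r_{i+1}$, be $1$ if $\ell(v)\geq r_i$, and be affine in $\ell(v)$ in between. Put $N=\E\psi^2\geq\theta_i>0$ and $t^2=\frac{2}{r^2}\ln(1+16\theta_{i+1}/\eps)$. For a standard Gaussian vector $g$, define
\[
e_g(x)=\exp(t\inner gx-t^2),\qquad k_g(v)=\sqrt{\frac{e_g(x_v)^2+e_g(-x_v)^2}{2}},\qquad h_g=\psi\cdot k_g.
\]
(Square roots of shifted Gaussian densities, such as $e_g$, are also used for rounding in~\cite{BHHRRS}.) For unit vectors $x,y$ we have $\E_ge_g(x)e_g(y)=e^{-t^2\norm{x-y}^2/2}$. It follows that
\begin{gather*}
\E_gk_g(v)^2=1,\qquad\E_g(k_g(u)-k_g(v))^2\leq t^2p(u,v)^2,\\
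\E_gk_g(u)k_g(v)\leq\min\big\{1,\,2e^{-t^2p(u,v)^2/2}\big\}.
\end{gather*}
For the second relation, note that $k_g(v)$ does not change when $x_v$ is negated, so we may assume $\norm{x_u-x_v}=p(u,v)$. The triangle inequality in $\mathbb R^2$ then bounds the left side by $2-2e^{-t^2p(u,v)^2/2}$. The third relation uses Cauchy--Schwarz and $k_g(v)\leq(e_g(x_v)+e_g(-x_v))/\sqrt2$.

We bound the two terms of $\E_gQ(h_g)$. For every edge,
\[
\E_g(h_g(u)-h_g(v))^2=(\psi(u)-\psi(v))^2+\psi(u)\psi(v)\E_g(k_g(u)-k_g(v))^2\leq\Big(\frac{4^{i+1}}{r^2}+t^2\Big)p(u,v)^2.
\]
By~\eqref{eq:lip}, the first term is thus at most a quarter of the right side of~\eqref{eq:rec}, and so at most $N/4$. Next,
\[
\E_g(\E h_g)^2=\sum_{u,v}\mu(u)\mu(v)\psi(u)\psi(v)\E_gk_g(u)k_g(v).
\]
The pairs with $p(u,v)\leq r$ contribute at most $\eps N/8$, because $2\psi(u)\psi(v)\leq\psi(u)^2+\psi(v)^2$ and $\psi$ vanishes on heavy vertices. The other pairs contribute at most
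\[
2e^{-t^2r^2/2}(\E\psi)^2\leq\frac{2\theta_{i+1}N}{1+16\theta_{i+1}/\eps}\leq\frac{\eps N}8.
\]
Altogether, $\E_gQ(h_g)\leq3N/4$.

\paragraph{Finding a witness.} Choose a vertex $v$ with probability $\mu(v)\psi(v)^2/N$, and let $g'$ be a standard Gaussian shifted by $\pm2tx_v$, with a random sign. The density of $g'$ at $g$, relative to the standard Gaussian measure, is $\E h_g^2/N$. So the expectation of $Q(h_{g'})/\E h_{g'}^2$ equals $\E_gQ(h_g)/N\leq3/4$. With probability at least $1/4$ this ratio is below $1$, and then by Claim~\ref{claim:nash} one of the level sets of $h_{g'}$ is a witness.

\paragraph{Solving the recursion.} We may now assume~\eqref{eq:rec} for all $i<I=\lceil\log_8(1/\delta)\rceil$. Let $M=1+128B/\eps$. Since $\ln(1+y)\leq\ln M+y/M$ for $y\geq0$, we get $\theta_i\leq B(4^i+\ln M)+\theta_{i+1}/8$. Therefore
\[
\mu(\ell\geq3r)=\theta_0\leq B\sum_{i\geq0}8^{-i}(4^i+\ln M)+8^{-I}=O\Big(\frac\delta{\gamma^2}\ln(2+\Lambda)\Big).
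\]

\paragraph{Below the threshold.} The last bound equals $O(\eps\Lambda\ln(2+\Lambda))$, which is at most $\eps$ when $\Lambda$ is small. In that case $h=\max(\ell^2-9r^2,0)$ has support of measure at most $\eps$. Unless one of its level sets is a witness, Claim~\ref{claim:nash} and~\eqref{eq:lip} give $7r^2\mu(\ell\geq4r)\leq\E h\leq2\delta/\gamma$.
\end{proof}

\subsection{Partial Cuts Near the Centers}
Fix a solution and a set of centers $Z$. We refer to $R=\{v:\ell(v)\leq6r\}$ as the \emph{core}.

\begin{definition}
A \emph{$D$-rounding} is a randomized procedure that, given a probability measure $\nu$ on $R$, outputs $f\colon R\to\{-1,0,1\}$ such that:
\begin{enumerate}
\item $\E[\nu(f\neq0)]\geq1/5$;
\item $\Pr[f(u)\neq-f(v)]\leq D\cdot d(u,-v)$ for all $u,v\in R$.
\end{enumerate}
\end{definition}

Both of our roundings end with the following step. Suppose that $A\subseteq V'$ satisfies $d(A,-A)\geq2\tau_1$, and let $0\leq\tau_0<\tau_1$. To \emph{grow $A$ in $[\tau_0,\tau_1)$}, pick $\tau$ uniformly in this interval. Set $f(u)=1$ if $d(u,A)\leq\tau$, set $f(u)=-1$ if $d(-u,A)\leq\tau$, and set $f(u)=0$ otherwise. The first two cases exclude each other by the triangle inequality. If $f(u)\neq-f(v)$, then $\tau$ separates $d(u,A)$ from $d(-v,A)$, or $d(-u,A)$ from $d(v,A)$. Hence
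\begin{equation}\label{eq:grow}
\Pr[f(u)\neq-f(v)]\leq\frac{2\,d(u,-v)}{\tau_1-\tau_0}.
\end{equation}

The next lemma is a version of the structure theorem of~\cite{ARV,ACMM} in which the number of points is replaced by the number of centers. The use of a variance bound to carry out the chaining follows the exposition of Barak and Steurer~\cite{BS}.

\begin{lemma}\label{lem:arv}
There is a polynomial time $D$-rounding with $D=O(\sqrt{\ln(2|Z|)})$.
\end{lemma}
\begin{proof}
Let $R'=R\cup(-R)$ and $\nu'(\pm u)=\nu(u)/2$. For each $a\in R'$ choose $y_a\in\{\pm x_z:z\in Z\}$ with $\norm{x_a-y_a}\leq6r$, in such a way that $y_{-a}=-y_a$. Let $J=\lceil\sqrt{2\ln(2|Z|)}\rceil$ and $\Delta=r^2/J$.

Sample a standard Gaussian $g$ and let $A_0=\{a\in R':\inner g{y_a}\geq1\}$. A pair $\{a,b\}\subseteq A_0$ is a \emph{conflict} if $d(a,-b)\leq\Delta$. Start with all weights $M(a,b)$ equal to zero, and go over the conflicts in a fixed order. For each one, raise $M(a,b)=M(b,a)$ as far as possible subject to the constraints
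\[
m(a):=\sum_bM(a,b)\leq\nu'(a)\qquad\forall a\in R'.
\]
At the end, $A=\{a\in A_0:m(a)<\nu'(a)\}$ contains no conflict, so $d(A,-A)>\Delta$. We obtain $f$ by growing $A$ in $[0,\Delta/2)$. By~\eqref{eq:grow}, the second requirement holds with $D=4/\Delta$.

Let $P=\E_g\sum_am(a)$. We have
\[
\E[\nu(f\neq0)]\geq2\E[\nu'(A)]\geq2(\E[\nu'(A_0)]-P)\geq2(0.158-P),
\]
so it suffices to prove that $P\leq13r$. For $a\in R'$ and $0\leq j\leq J$, define
\[
Y_j(a)=\max\{\inner g{y_b-y_a}:b\in R',\ d(a,b)\leq j\Delta\},\qquad\phi_j(a)=\E_gY_j(a).
\]
By symmetry $\phi_j(-a)=\phi_j(a)$. Since $y_b$ takes at most $2|Z|$ values, $0\leq\phi_j(a)\leq\sqrt{2\ln(2|Z|)}\leq J$. Each vector $y_b-y_a$ in the maximum has norm at most $\sqrt{J\Delta}+12r=13r$. So $Y_j(a)$ is a $13r$-Lipschitz function of $g$, and by the Gaussian Poincar\'e inequality its standard deviation is at most $13r$.

Let $j<J$. If $\{a,b\}$ is a conflict, then the $d$-ball of radius $j\Delta$ around $a$ lies in the $d$-ball of radius $(j+1)\Delta$ around $-b$. Thus
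\[
Y_{j+1}(-b)\geq Y_j(a)+\inner g{y_a+y_b}\geq Y_j(a)+2.
\]
Multiplying by $M(a,b)$ and summing over ordered pairs gives
\[
\sum_am(a)Y_{j+1}(-a)\geq\sum_am(a)Y_j(a)+2\sum_am(a).
\]
We now take expectations. As $m(a)\in[0,\nu'(a)]$, its covariance with each of $Y_{j+1}(-a)$ and $Y_j(a)$ is at most $13r\nu'(a)/2$ in absolute value. So the numbers $F_j=\sum_a\E[m(a)]\phi_j(a)$ satisfy $F_{j+1}\geq F_j+2P-13r$. Since $F_0=0$ and $F_J\leq JP$, we conclude that $2P-13r\leq P$.
\end{proof}

\subsection{From Partial Cuts to a Cut}
\begin{lemma}\label{lem:round}
Suppose we are given a solution, a set $Z$ with $\mu(\ell\geq5r)\leq\theta$, and a $D$-rounding with $D\geq1$. In polynomial time, and with polynomially many calls to the rounding, we can sample a cut of expected error at most $O(D\delta)+\sqrt{\delta\theta}$.
\end{lemma}
\begin{proof}
Pick $s$ uniformly in $[25r^2,36r^2]$ and let $W_0=\{v:\ell(v)^2<s\}\subseteq R$. For $W\subseteq V$, write $\cost(W)=\sum_{u,v\in W}w(u,v)d(u,-v)$. In round $j=0,1,\dots$ we call the rounding with the measure
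\[
\nu(u)=\frac1{\cost(W_j)}\sum_{v\in W_j}w(u,v)d(u,-v)\qquad(u\in W_j),
\]
and get a function $f_j$. Each $u\in W_j$ with $f_j(u)\neq0$ is assigned to the side $f_j(u)$, and the other vertices of $W_j$ form $W_{j+1}$. (If $\cost(W_j)=0$ we take $f_j=0$.) Since $\cost(W_{j+1})\leq\nu(f_j=0)\cost(W_j)$, we have $\E[\cost(W_j)]\leq4\delta(4/5)^j$. We stop at the first $T$ with $(4/5)^T\leq\delta$, and assign all remaining vertices of $G$ by a random hyperplane. The hyperplane fails to separate $u$ and $v$ with probability equal to the angle between $x_u$ and $-x_v$ divided by $\pi$, which is at most $\frac12\sqrt{d(u,-v)}$.

There are four types of edges.
\begin{enumerate}
\item Edges with exactly one endpoint in $W_0$. By~\eqref{eq:lip}, their expected weight is at most $4\delta/(11r^2)$.
\item Edges with no endpoint in $W_0$. Their weight is at most $\theta$, so by Cauchy--Schwarz they contribute at most $\frac12\sqrt{4\delta\theta}$ to the expected error.
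\item Edges inside $W_T$. In the same way, they contribute at most $\frac12\sqrt{\E[\cost(W_T)]}\leq\delta$.
\item Edges inside $W_j$ but not inside $W_{j+1}$, for some $j<T$. Such an edge is cut unless $f_j(u)\neq-f_j(v)$. These edges contribute at most $D\sum_j\E[\cost(W_j)]\leq20D\delta$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:fine}]
Compute a solution and apply Lemma~\ref{lem:cluster}. If no witness is found, then $\theta=\mu(\ell\geq4r)\leq1$ satisfies $\sqrt{\delta\theta}=O(U)$. Lemmas~\ref{lem:arv} and~\ref{lem:round} give a cut of expected error $O(U+\delta\sqrt{\ln(1/\eps)})$, and we conclude by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We always have $U=O(U_2)$. If $\delta\geq\gamma^2$, then $U_2\leq\sqrt\delta\leq\delta/\gamma$. Otherwise $\Lambda\leq1/\eps$, and so $U_2\leq\frac\delta\gamma\sqrt{2\ln(1/\eps)}$.
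\end{proof}

\subsection{Removing the Logarithmic Term}
For the second item of Theorem~\ref{thm:fine}, we look for a solution that is a mixture of configurations in which the centers are integral, as in~\cite{OT}. Imposing this for every possible set of centers would take time $n^{O(1/\eps)}$. In the spirit of~\cite{GS12}, we impose it only for the sets that we meet.

Identify a configuration with its Gram matrix $X=(\inner{x_u}{x_v})_{u,v\in V}$. The distances $d(a,b)$ are affine functions of $X$. For $Z\subseteq V$, let $\mathcal K_Z$ be the set of solutions that can be written as a convex combination
\[
X=\sum_{\sigma\in\{-1,1\}^Z}\lambda_\sigma X^\sigma,
\]
where $X^\sigma$ is a configuration with $X^\sigma_{zz'}=\sigma_z\sigma_{z'}$ for all $z,z'\in Z$. This is a compact convex set, and it is described by a semi-definite program of size $2^{|Z|}{\sf poly}(n)$ in the variables $\lambda_\sigma$ and $\lambda_\sigma X^\sigma$. For every $Z$, it contains the Gram matrix $X^*$ of a fixed optimal cut.

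\begin{lemma}\label{lem:mix}
A solution in $\mathcal K_Z$, given together with its decomposition, has an efficient $2$-rounding.
\end{lemma}
\begin{proof}
Fix $z_0\in Z$. Sample $\sigma$ according to $\lambda$, and grow $\{z_0\}$ in $[1,2)$ using the distance $d^\sigma$ of $X^\sigma$. This is allowed since $d^\sigma(z_0,-z_0)=4$. As $\E_\sigma d^\sigma=d$, the second requirement follows from~\eqref{eq:grow}.

If $u\in R$, then $d(a,z)\leq36r^2$ for some $a\in\{u,-u\}$ and $z\in Z$. With probability at least $1-36r^2$ we have $d^\sigma(a,z)\leq1$. In $X^\sigma$ the vectors of $z$ and $z_0$ agree up to sign, so in this event $f(u)\neq0$.
\end{proof}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:fine}]
Let $X_0$ be any solution. Given $X_j$, apply Lemma~\ref{lem:cluster} to it, and stop if a witness is found. Otherwise we get centers $Z_j$, and we let $X_{j+1}$ be the point of $\mathcal K_{Z_j}$ closest to $X_j$ in Frobenius norm. Since $\mathcal K_{Z_j}$ is convex and contains $X^*$,
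\[
\norm{X_j-X_{j+1}}_F^2\leq\norm{X_j-X^*}_F^2-\norm{X_{j+1}-X^*}_F^2.
\]
As $\norm{X_0-X^*}_F^2\leq4n^2$, after $O(n^2)$ steps we reach $j$ with $\norm{X_j-X_{j+1}}_F\leq r^2$. In this step, each of the numbers $p(u,v)^2=2-2|X_{uv}|$ changes by at most $2r^2$. So with the centers $Z_j$, a vertex that has $\ell\geq5r$ in $X_{j+1}$ has $\ell\geq4r$ in $X_j$. Applying Lemmas~\ref{lem:mix} and~\ref{lem:round} to $X_{j+1}$ and $Z_j$ gives a cut of expected error $O(\delta+U)=O(U)$.
\end{proof}

\section{Hardness of Approximation: Proof of Theorem~\ref{thm:hard}}
\subsection{Below the Threshold}\label{sec:hubs}
We use the following consequence of the optimal hardness result for Max-Cut.

\begin{thm}[\cite{KKMO,MOO}]\label{thm:kkmo}
Under the UGC, for every sufficiently small $\eta>0$ it is NP-hard to distinguish graphs with $\uncut(H)\leq\eta$ from graphs with $\uncut(H)\geq\sqrt\eta/3$.
\end{thm}

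Let $\eta=\max(\gamma,\delta)$ and $\theta=\delta/(10\eta)\leq1/10$, so that $U_1=10\theta\sqrt\eta$. Given $H$, we form $G$ by adding two vertices $a,b$. A random edge of $G$, up to orientation, is:
\begin{itemize}
\item the edge $ab$, with probability $1-\theta$;
\item a random edge of $H$, with probability $\theta(1-2\gamma)$;
\item an edge from $v\sim\mu_H$ to a uniformly chosen vertex of $\{a,b\}$, with probability $2\theta\gamma$.
\end{itemize}
A set $S$ of measure at most $1/2$ contains at most one of $a,b$. If it contains one, then $\partial S\geq(1-\theta)/2\geq\gamma\mu(S)$. If it contains neither, then $\partial S\geq\theta\gamma\mu_H(S)\geq\gamma\mu(S)$. So $G$ is a $(1/2,\gamma)$ small-set expander, whatever $H$ is. Moreover,
\begin{equation}\label{eq:hubs}
\frac\theta2\,\uncut(H)\leq\uncut(G)\leq\theta(\uncut(H)+\gamma),
\end{equation}
where for the upper bound we put $a$ and $b$ on opposite sides. The two cases of Theorem~\ref{thm:kkmo} thus give $\uncut(G)\leq\delta$ and $\uncut(G)\geq U_1/60$. This proves the first item of Theorem~\ref{thm:hard}.

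\subsection{Gaussian-like Graphs}
Let $X,Y$ be standard Gaussians with correlation $1-\eta/2$. For $m\in(0,1)$, let $\beta_\eta(m)=\Pr[X\geq t,\ Y<t]$, where $t$ is defined by $\Pr[X\geq t]=m$. Fact~\ref{fact:gauss} in the appendix shows that for $m\leq0.95$,
\begin{equation}\label{eq:profile}
\beta_\eta(m)=\Omega(\varphi_\eta(m)),\qquad\text{where}\quad\varphi_\eta(m)=m\cdot\min\big\{1,\sqrt{\eta\ln(1/m)}\big\}.
\end{equation}
From now on, $\kappa>0$ is a sufficiently small absolute constant.

\begin{definition}
A graph $P$ is \emph{$(\eta,\xi)$-Gaussian-like} if $\uncut(P)\geq\kappa\sqrt\eta$, and every set $S$ with $0<\mu(S)\leq3/4$ has $\partial S\geq\kappa\varphi_\eta(\mu(S))-\xi$.
\end{definition}

\begin{thm}[{\cite[Theorem 3.5]{RST}}]\label{thm:rst}
Assume the SSEH. For every sufficiently small $\eta>0$, every $q\in\mathbb N$ and every $\xi'>0$, it is NP-hard to distinguish between the following cases for a graph $H$.

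\noindent{\bf Yes:} the vertices can be partitioned into $S_1,\dots,S_q$ with $\mu(S_i)=1/q$ and $\partial S_i\leq2\eta/q$.

\noindent{\bf No:} every set $S$ has $\partial S\geq\beta_\eta(\mu(S))-\xi'$.
\end{thm}

\begin{lemma}\label{lem:pairs}
Under the SSEH, for every sufficiently small $\eta>0$ and every $\xi>0$, it is NP-hard to distinguish graphs with $\uncut(P)\leq\eta$ from $(\eta,\xi)$-Gaussian-like graphs.
\end{lemma}
\begin{proof}
Scaling $\eta$ by a constant only affects $\kappa$, so it is enough to get $\uncut(P)\leq3\eta$ in the first case. Take $H=(V,E)$ from Theorem~\ref{thm:rst}, with $q=\lceil1/\eta\rceil$ and with $\xi'$ small in terms of $\eta$ and $\xi$.

The vertex set of $P$ is $V\times V$. For $z=(u,v)$, write $\overline z=(v,u)$. To sample an edge, pick $z\sim\mu\times\mu$ and a uniform $i\in\{0,1,2\}$. Let $z'=z$ if $i=0$, and otherwise obtain $z'$ by moving the $i$th coordinate of $z$ one step along $H$. The edge is $(z,\overline{z'})$. This distribution is symmetric, and its marginal is $\mu\times\mu$.

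\paragraph{The Yes case.} Let $f(u,v)=1$ if the part of $u$ has a smaller index than the part of $v$, and $f(u,v)=-1$ otherwise. An edge is cut unless the two coordinates of $z$ lie in the same part, or the step along $H$ leaves a part. Hence $\uncut(f)\leq1/q+2\eta\leq3\eta$.

\paragraph{The No case.} Let $S\subseteq V\times V$ have measure $0<m\leq3/4$, let $f$ be $1$ on $S$ and $-1$ elsewhere, and let
\[
I=\sum_{j=1,2}\Pr[f(z)\neq f(z')\mid i=j].
\]
Thus $I/2$ is the average boundary in $H$ of a row of $S$ plus that of a column of $S$. Call a row or a column \emph{dense} if $S$ has measure more than $m^{1/4}$ in it. The dense rows have measure at most $m^{3/4}$, and so do the dense columns. So the part of $S$ that lies in a non-dense row or a non-dense column has measure at least $m-m^{3/2}\geq m/10$. As $m^{1/4}\leq0.95$, applying~\eqref{eq:profile} to these rows and columns gives
\[
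I\geq\Omega(\varphi_\eta(m))-4\xi'.
\]
Fix $s\in\{-1,1\}$, and let $q_j=\Pr[f(z)\neq sf(\overline{z'})\mid i=j]$. If $f(z)\neq f(z')$, then one of these two values differs from $sf(\overline{z'})$. Therefore $I\leq q_1+q_2+2q_0\leq6\Pr[f(z)\neq sf(\overline{z'})]$.

With $s=1$ this gives $\partial_PS\geq I/12$, which is the required expansion. With $s=-1$ it gives $\uncut(f)\geq I/6$, which is $\Omega(\sqrt\eta)$ if $1/4\leq m\leq3/4$. Finally, a cut with a side of measure less than $1/4$ has error at least $1/2$.
\end{proof}

\subsection{Above the Threshold}
For a graph $P$ and $0<\theta\leq1$, let $P_\theta$ be the disjoint union of $P$, with total weight $\theta$, and a single edge $ab$, with weight $1-\theta$. For $\theta=1$ the extra edge is omitted.

\begin{lemma}\label{lem:dilute}
Let $\gamma,\delta\leq c$ and $\Lambda\geq C$. There are $\eta=O(c)$ and $\theta\in(0,1]$ with $\theta\eta=\delta/2$, such that if $P$ is $(\eta,\xi)$-Gaussian-like then:
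\begin{enumerate}
\item $\uncut(P_\theta)\geq u_0:=\kappa\theta\sqrt\eta$, and $u_0=\Omega(U_2)$;
\item every set $S$ in $P_\theta$ with $\mu(S)\leq3\eps/2$ has $\partial S\geq2\gamma\mu(S)-\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=\ln(2+\Lambda)$. Let $K$ be a large constant depending on $\kappa$, and take $C$ and $1/c$ large in terms of $K$.

If $\delta L\leq K\gamma^2$, set $\eta=4K\gamma^2/L$ and $\theta=\delta/(2\eta)\leq1/8$. Then $\theta/\eps=\Lambda L/(8K)\geq\sqrt{2+\Lambda}\geq2$, so $\eta\ln(\theta/\eps)\geq2K\gamma^2$. Here $u_0=\Omega(\delta\sqrt L/\gamma)$.

Otherwise set $\eta=\delta/2$ and $\theta=1$, so that $u_0=\Omega(\sqrt\delta)$. Write $y=\delta/\gamma^2$ and $Y=y\ln(1/\eps)\geq y/2$. Since $L\leq\ln(1/\eps)+y$, we have $K<yL\leq Y+4Y^2$, and so $Y\geq\sqrt K/3$.

In both cases the first item holds, $\theta\geq2\eps$, and $\eta\ln(\theta/\eps)\geq\sqrt K\gamma^2/6$. Now let $\mu(S)\leq3\eps/2$. The set $S$ cannot contain both $a$ and $b$, so the boundary of $S\cap\{a,b\}$ equals its measure. The rest of $S$ has measure $m\leq3\eps/(2\theta)\leq3/4$ in $P$, and $\ln(1/m)\geq\frac13\ln(\theta/\eps)$ because $\theta\geq2\eps$. For $K$ large and $\gamma\leq\kappa/2$ we get $\kappa\varphi_\eta(m)\geq2\gamma m$, which gives the second item.
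\end{proof}

Because of the error term $\xi$, the graph $P_\theta$ may have witnesses of tiny measure. We deal with them by deleting them one at a time.

\begin{proof}[Proof of the second item of Theorem~\ref{thm:hard}]
Take $\eta,\theta,u_0$ from Lemma~\ref{lem:dilute}, and suppose there is a polynomial time certifying algorithm with error $u_0/2$. Its outputs can be checked, so by repetition we may assume that it fails with negligible probability. Let $\tau=\min(\eps/4,u_0/8)$ and $\xi=\gamma\tau/2$. We show how to decide an instance $P$ of Lemma~\ref{lem:pairs}.

Let $G=(V,E)$ be the graph $P_\theta$. For $T\subseteq V$, let $G_T$ be the graph obtained by conditioning on both endpoints of an edge being outside $T$. Start with $T=\emptyset$, and while $\mu(T)<\tau$, run the algorithm on $G_T$. If it returns a cut of error at most $u_0/2$, accept. If it returns a witness $S$ of $G_T$, add $S$ to $T$. If it returns neither, reject. Once $\mu(T)\geq\tau$, accept. There are at most $|V|$ iterations.

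If $\uncut(P)\leq\eta$, then in every iteration $\uncut(G_T)\leq\frac{\delta/2}{1-2\tau}\leq\delta$, so we accept.

Suppose that $P$ is $(\eta,\xi)$-Gaussian-like. A cut of $G_T$ of error at most $u_0/2$ would extend to a cut of $G$ of error at most $u_0/2+2\tau<u_0$, so no such cut is found. A witness $S$ of $G_T$ satisfies, in terms of the weights of $G$,
\[
\mu(S)\leq\eps+\tau\qquad\text{and}\qquad\Pr_{(u,v)\sim E}[u\in S,\ v\notin S\cup T]\leq\gamma\mu(S).
\]
So at all times $\mu(T)\leq\eps+2\tau\leq3\eps/2$ and $\partial T\leq\gamma\mu(T)$. Lemma~\ref{lem:dilute} then gives $\gamma\mu(T)\leq\xi$, that is, $\mu(T)\leq\tau/2$. Hence we never accept.
\end{proof}

\section{The Integrality Gap: Proof of Theorem~\ref{thm:gap}}
\begin{lemma}\label{lem:gap}
For every sufficiently small $\eta>0$ there is an $(\eta,0)$-Gaussian-like graph $P$ with $\sdp(P)\leq\eta$.
\end{lemma}

To deduce Theorem~\ref{thm:gap}, use this graph as $H$ in Section~\ref{sec:hubs}, or as $P$ in Lemma~\ref{lem:dilute}. In both cases let $x_a=-x_b$ be orthogonal to all other vectors, which preserves~\eqref{eq:tri}. The resulting values are at most $\theta(\eta+\gamma)\leq\delta$ and $\theta\eta\leq\delta$, respectively. Both graphs are $(\eps,\gamma)$ small-set expanders, and the lower bounds on the error come from~\eqref{eq:hubs} and Lemma~\ref{lem:dilute}.

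It remains to prove Lemma~\ref{lem:gap}. As before, it is enough to get $\sdp(P)=O(\eta)$. Let $N$ be a large prime; $o(1)$ refers to $N\to\infty$ with $\eta$ fixed. The vertices of $P$ are the classes $[x]$ of strings $x\in\{-1,1\}^N$ under cyclic shifts. A random edge is $([x],[-y])$, where $x,y$ are $\rho$-correlated uniform strings and $\rho=1-\eta/2$.

\subsection{Expansion and Cuts}
Let $S$ be a shift-invariant set of strings of measure $m$. The degree-$k$ influences of its indicator are all equal, and so are at most $k/N$. The Majority is Stablest theorem~\cite{MOO} and the hypercontractive inequality (see~\cite{OD}) give, respectively and uniformly in $S$,
\[
\Pr[x\in S,\ y\notin S]\geq\beta_\eta(m)-o(1),\qquad\Pr[x\in S,\ y\in S]\leq m^{2/(1+\rho)}\leq m^{1+\eta/4}.
\]
By the Fourier expansion, $|\E F(x)F(-y)|\leq\E F(x)F(y)$ for every real function $F$. Taking $F=1_S$ shows that $\partial_PS\geq\Pr[x\in S,\ y\notin S]$. This is at least $m/2$ if $m\leq e^{-4/\eta}$, and by~\eqref{eq:profile} it is $\Omega(\varphi_\eta(m))$ if $e^{-4/\eta}<m\leq3/4$. Taking $F$ to be a cut $f$ shows that $\uncut(f)\geq\Pr[f(x)\neq f(y)]$. This is $\Omega(\sqrt\eta)$ if both sides have measure at least $1/4$, and otherwise $\uncut(f)\geq1/2$. So $P$ is $(\eta,0)$-Gaussian-like.

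\subsection{The Vectors}
Write $x\cdot y=\frac1N\sum_ix_iy_i$, and let $\sigma$ range over the cyclic shifts. Call $z$ \emph{good} if $|z\cdot\sigma z|\leq N^{-1/3}$ for all nontrivial $\sigma$. As $N$ is prime, any $N-1$ of the products $z_i(\sigma z)_i$ are independent, so by Hoeffding's inequality a $1-o(1)$ fraction of the strings are good.

If $z$ is good, the Gram matrix of any $\lceil N^{1/4}\rceil$ of its shifts has norm $1+o(1)$. So for every string $x$, the $\lceil N^{1/4}\rceil$ largest of the numbers $(x\cdot\sigma z)^2$ sum to at most $1+o(1)$, and each of the others is at most $2N^{-1/4}$. Consequently,
\begin{equation}\label{eq:bessel}
\sum_\sigma(x\cdot\sigma z)^{10}\leq1+o(1),\qquad(x\cdot\sigma z)^2+(x\cdot\sigma'z)^2\leq1+o(1)\quad\text{for }\sigma\neq\sigma'.
\end{equation}
Let $t$ be a large odd absolute constant, and let $K(x,y)=\sum_\sigma(x\cdot\sigma y)^t$. This is the Gram matrix of the vectors $N^{-1/2}\sum_\sigma(\sigma x/\sqrt N)^{\otimes t}$. It depends only on $[x]$ and $[y]$, it is odd in each argument, and $K(x,x)=1+o(1)$ for good $x$.

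\begin{claim}\label{claim:tri}
For good $x,y,z$ we have $T:=1+K(x,y)+K(x,z)+K(y,z)\geq-o(1)$.
\end{claim}
\begin{proof}
We omit additive $o(1)$ terms. Let $-(1-\alpha)$ be the smallest of the $3N$ inner products that appear in $T$. After renaming and shifting, we may assume that it is $x\cdot y$. If $\alpha\geq0.1$, then~\eqref{eq:bessel} gives $T\geq1-3\cdot0.9^{t-10}\geq0$. So assume $\alpha<0.1$. By~\eqref{eq:bessel},
\[
1+K(x,y)\geq1-(1-\alpha)^t-(2\alpha)^{(t-10)/2}\geq\alpha/2.
\]
Let $a_\sigma=x\cdot\sigma z$, $b_\sigma=y\cdot\sigma z$ and $m_\sigma=\max(|a_\sigma|,|b_\sigma|)$, so that $\sum_\sigma m_\sigma^{10}\leq2$. The strings $x$ and $-y$ differ in an $\alpha/2$ fraction of the coordinates, so $|a_\sigma+b_\sigma|\leq\alpha$. Let $\Sigma$ be the set of shifts with $a_\sigma^t+b_\sigma^t<0$. For $\sigma\in\Sigma$ we have $m_\sigma=-\min(a_\sigma,b_\sigma)\leq1-\alpha$, and
\[
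a_\sigma^t+b_\sigma^t\geq(m_\sigma-\alpha)^t-m_\sigma^t,\qquad a_\sigma^t+b_\sigma^t\geq-t\alpha m_\sigma^{t-1}.
\]
If $\Sigma$ is empty we are done. Otherwise write $\max_{\sigma\in\Sigma}m_\sigma=1-\alpha'$, where $\alpha'\geq\alpha$. If $\alpha'\geq0.1$, then $T\geq\alpha/2-2t\alpha\cdot0.9^{t-11}\geq0$.

If $\alpha'<0.1$, then at the maximizing shift both $|a_\sigma|$ and $|b_\sigma|$ are at least $1-2\alpha'$. By~\eqref{eq:bessel}, every other shift has $m_\sigma^2\leq4\alpha'$. Hence
\[
T\geq\big[1-(1-\alpha)^t-(1-\alpha')^t+(1-\alpha-\alpha')^t\big]-(2\alpha)^{(t-10)/2}-2t\alpha(4\alpha')^{(t-11)/2}.
\]
The bracket equals $\int_0^\alpha\int_0^{\alpha'}t(t-1)(1-s-s')^{t-2}\,ds'\,ds\geq\alpha\alpha'\cdot0.8^t$. As $\alpha\leq\alpha'<0.1$, the two subtracted terms are $O(t\alpha\alpha'\cdot0.4^{t/2})$. Since $\sqrt{0.4}<0.8$, the claim follows for large $t$.
\end{proof}

Define a matrix $X$ on the vertices of $P$ as follows. Its diagonal entries are $1$, its entry at two distinct good classes is $(1-\eta)K(x,y)$, and all other entries are $0$. For large $N$, it is the sum of a positive semi-definite matrix and a non-negative diagonal matrix, so it is the Gram matrix of unit vectors. For signed vertices from three distinct good classes, the left side of~\eqref{eq:tri} is at least $\eta-o(1)\geq0$, by Claim~\ref{claim:tri} and the oddness of $K$. In all other cases, two of the vectors agree up to sign or two of the inner products vanish, and~\eqref{eq:tri} is immediate. So $X$ is a configuration.

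For a random edge, with probability $1-o(1)$ both $x$ and $y$ are good and $x\cdot y\geq1-\eta$. By~\eqref{eq:bessel} we then have $K(x,-y)\leq-(1-\eta)^t+2\eta+o(1)$. In particular $[x]\neq[-y]$, and the entry of $X$ at this edge is $-1+O(\eta)$. The value of $X$ is therefore $O(\eta)$, which completes the proof of Lemma~\ref{lem:gap}.\qed

\appendix
\section{Expansion in Gaussian Space}
We include a proof of the standard estimate~\eqref{eq:profile}.

\begin{fact}\label{fact:gauss}
For $0<\eta\leq1$ and $0<m\leq0.95$ we have $\beta_\eta(m)=\Omega(\varphi_\eta(m))$.
\end{fact}
\begin{proof}
Since $\beta_\eta(m)=\beta_\eta(1-m)$, it suffices to treat $m\leq1/2$, for which $t\geq0$. Write $Y=(1-\eta/2)X+sX'$, where $X'$ is an independent standard Gaussian and $s\geq\sqrt{\eta/2}$. If $t\leq X\leq t+s$ and $X'<-1$, then $Y<t$. The hazard rate of the Gaussian distribution (density divided by tail probability) is increasing, and its value $\lambda$ at $t$ is at least $\max(t,\sqrt{2/\pi})=\Omega(\sqrt{\ln(1/m)})$. Thus $\Pr[X>t+s]\leq me^{-s\lambda}$, and
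\[
\beta_\eta(m)\geq\Pr[X'<-1]\cdot m(1-e^{-s\lambda})=\Omega(\varphi_\eta(m)).\qedhere
\]
\end{proof}

\end{document}
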